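\documentclass[11pt, reqno]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\title{Finite quotients of structure groups of Albert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Rapinchuk, Segev and Seitz proved that the multiplicative group of a finite-dimensional division algebra has only solvable finite quotients. They conjectured the same for the rational points of any reductive group over an infinite field. We prove their conjecture for adjoint groups of inner type $E_6$ with trivial Tits algebras, that is, for structure groups of Albert algebras modulo scalars. The base field is an arbitrary infinite field. The new cases are the anisotropic ones, which do not occur over local or global fields.
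\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an infinite field $k$. If $G$ is split, then every finite quotient of the abstract group $G(k)$ is abelian. If $G$ is anisotropic, then valuations of $k$ can produce many other finite quotients. The basic restriction on them is the following theorem.

\begin{theorem}[{\cite{RSS02}}]\label{thm:RSS}
Let $D$ be a division algebra of finite dimension over its center. Then every finite quotient of $D^\times$ is solvable.
\end{theorem}

Earlier, Segev \cite{Seg99} and Segev--Seitz \cite{SS02} had excluded nonabelian finite simple quotients. This completed the proof of the Margulis--Platonov conjecture for inner type $A$. Theorem \ref{thm:RSS} involves no arithmetic hypothesis, and its authors proposed the following generalization.

\begin{conjecture}[{\cite{RSS02}}]\label{conj}
For every connected reductive group $G$ over an infinite field $k$, all finite quotients of $G(k)$ are solvable.
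\end{conjecture}

Over global fields, this is a consequence of the Margulis--Platonov conjecture, whose remaining cases are treated in the recent preprints \cite{OAI26a, OAI26b}. That approach rests on approximation theorems and Hasse principles, which are not available over a general field.

Here we prove Conjecture \ref{conj} for a family of exceptional groups over all infinite fields. Let $J$ be an Albert algebra over $k$, that is, a $27$-dimensional exceptional central simple Jordan algebra. Its \emph{structure group} $\Str(J)$ consists of the linear automorphisms of $J$ which preserve the cubic norm up to a scalar.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $J$ be an Albert algebra over an infinite field. Then every finite quotient of $\Str(J)$ is solvable.
\end{theorem}

In terms of algebraic groups, this gives the following result.

\begin{corollary}[Corollary \ref{cor:groups}]\label{intro:groups}
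Let $G$ be an adjoint group of type ${}^1E_6$ with trivial Tits algebras over an infinite field $k$, and let $\widetilde G$ be its simply connected cover.
\begin{enumerate}
\item Conjecture \ref{conj} holds for $G$.
\item If a normal subgroup $\Lambda\subset\widetilde G(k)$ of finite index has finitely many conjugates under $G(k)$, then $\widetilde G(k)/\Lambda$ is solvable. In particular, Conjecture \ref{conj} holds for $\widetilde G$ when $k^\times/k^{\times3}$ is finite.
\end{enumerate}
\end{corollary}

Theorem \ref{intro:main} is classical unless $J$ is a division algebra, or equivalently $G$ is anisotropic. Albert division algebras do not exist over local or global fields, but they do exist over $\mathbb Q(t)$, $\mathbb Q_p((t))$ and $\mathbb C(t_1,t_2,t_3)$. For a single such algebra, the derived length of the finite quotients can be unbounded (Proposition \ref{prop:example}). We do not prove Conjecture \ref{conj} in general. In particular, we do not remove the hypothesis in Corollary \ref{intro:groups} (2), and we do not treat the other forms of $E_6$.

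The proof has two parts. A finite quotient attaches to each nonzero $x\in J$ a \emph{color}, namely the image of the symmetry $y\mapsto U_xy^{-1}$. In the first part, we deduce from Theorem \ref{thm:RSS} that any three colors generate a solvable group. We then apply the Tits--Weiss theorem \cite{ACP21, Tha22} and a theorem of Guest \cite{Gue10}. They leave only almost simple groups related to $3$-transpositions as possible minimal counterexamples. Both \cite{RSS02} and \cite{Gue10} depend on the classification of finite simple groups.

In the second part, we use three commuting colors to order a subset of $J$. Vectors which are far apart in this order have distinct subset sums. Hence a finitely generated linear group can reach only polynomially many such vectors by words of a given length. An element which permutes the three colors cyclically forces faster growth.

Extracting an order from a finite coloring goes back to Carter--Vogt \cite{CV80} and Hales--Straus \cite{HS82}, and for division algebras to Segev \cite{Seg99} and Rapinchuk--Segev \cite{RS01}. Our growth argument adapts a familiar one for groups acting on the line; see \cite{Pla75, LMR95}.

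\subsection{Conventions and notation}

The field $k$ is infinite and of any characteristic. Jordan algebras are unital quadratic Jordan algebras, and subalgebras contain the unit. If $B$ is an algebra with an involution $\tau$, then $\Sym(B,\tau)$ is the space of elements fixed by $\tau$. We write $\Nrd$ and $\Trd$ for the reduced norm and trace. In degree $3$, we write $x^\sharp$ for the adjoint, so that $xx^\sharp=\Nrd(x)$.

A finite group is \emph{almost simple} with \emph{socle} $T$ if it lies between a nonabelian finite simple group $T$ and $\Aut(T)$. A conjugacy class of involutions is a class of \emph{$3$-transpositions} if the product of any two of its elements has order at most $3$.

\section{Albert algebras}\label{sec:albert}

We recall the symmetries of an Albert algebra in \S\ref{setup} and its subalgebras in \S\ref{subalgebras}. Our general reference for these facts is \cite{GPR24}; see also \cite[Chapter IX]{KMRT98}. In \S\ref{extension} we extend certain similarities from a subalgebra to the whole algebra. Until \S\ref{conclusion}, $J$ is an Albert \emph{division} algebra over $k$.

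\subsection{Group setup}\label{setup}

Let $N$ be the cubic norm of $J$. Put $J^\times=J\setminus\{0\}$ and $\Gamma=\Str(J)\subset\GL(J)$. The group $\Gamma$ contains the scalars $k^\times$ and the operators $U_x$ for $x\in J^\times$.

\begin{theorem}[{\cite{ACP21}; see also \cite{Tha22}}]\label{thm:TW}
The group $\Gamma$ is generated by $k^\times$ and the operators $U_x$, $x\in J^\times$.
\end{theorem}

For $\gamma\in\Gamma$, let $\gamma^*\in\Gamma$ be its adjoint for the trace form. Then $U_x^*=U_x$, and
\[
U_{\gamma x}=\gamma U_x\gamma^*,\qquad (\gamma x)^{-1}=(\gamma^*)^{-1}x^{-1}.
\]
For $x\in J^\times$, define a permutation $s_x$ of $J^\times$ by $s_x(y)=U_xy^{-1}$. The formulas above show that $\widehat\Gamma=\Gamma\sqcup\Gamma s_1$ is a group of permutations of $J^\times$ in which $k^\times$ is normal. They also give
\begin{equation}\label{eq:symmetries}
s_x(x)=x,\qquad s_xs_y=U_xU_y^{-1},\qquad s_{\lambda x}=\lambda^2s_x,\qquad \gamma s_x\gamma^{-1}=s_{\gamma x}
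\end{equation}
for $\lambda\in k^\times$ and $\gamma\in\widehat\Gamma$. In particular, $s_x^2=1$.

Any $a\in J^\times$ is the unit of an isotope of $J$. This isotope is again an Albert division algebra. Its $U$-operators are the $U_xU_a^{-1}$, and its inversion is $s_a$. It therefore has the same group $\Gamma$ and the same symmetries $s_x$ as $J$.

\subsection{Subalgebras}\label{subalgebras}

We use three standard facts.

\begin{enumerate}
\item[(J1)] The subalgebra $L$ generated by one element is a field. For $x,y\in L$, we have $U_{xy}=U_xU_y$ as operators on $J$.

\item[(J2)] The subalgebra $J_0$ generated by two elements has dimension at most $9$. Either $J_0$ is a commutative field, or $J_0\cong\Sym(B,\tau)$. In the latter case, $B$ is an Azumaya algebra of degree $3$ over a quadratic \'etale $k$-algebra $K$, and $\tau$ is a unitary involution. Moreover, $B$ is a division algebra or a product of two division algebras.

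\item[(J3)] Suppose that $J_0=\Sym(B,\tau)$ is a subalgebra of $J$. Then $J$ is a second Tits construction over $J_0$ (\cite{McC70}). Explicitly, $J=J_0\oplus B$ is an orthogonal sum for the trace form, and there are $u\in J_0^\times$ and $\mu\in K^\times$ such that
\begin{align*}
N(a,b)&=\Nrd(a)+\operatorname{Tr}_{K/k}(\mu\Nrd(b))-\Trd(abu\tau(b)),\\
(a,b)^\sharp&=\big(a^\sharp-bu\tau(b),\ \bar\mu\,\tau(b)^\sharp u^{-1}-ab\big).
\end{align*}
The bar denotes the conjugation of $K/k$. The case $K=k\times k$ is the first Tits construction.
\end{enumerate}

\subsection{Extension of similarities}\label{extension}

In the situation of (J3), consider the group
\[
H=\big\{(g,q)\in B^\times\times B^\times\ \big|\ qu\tau(q)=u,\ \ \Nrd(q)=\overline{\Nrd(g)}/\Nrd(g)\big\}.
\]
It acts linearly on $J$ by
\[
\rho(g,q)(a,b)=\big(ga\tau(g),\ \tau(g)^\sharp bq^{-1}\big).
\]
The next lemma is known; compare \cite{GP16}. Part (2) is a case of Merkurjev's description of reduced norms of unitary elements \cite{Mer96}. We include a short proof.

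\begin{lemma}\label{lem:extension}
\leavevmode
\begin{enumerate}
\item We have $\rho(H)\subset\Gamma$, and $\rho(h,1)=U_h$ for $h\in J_0^\times$.
\item The first projection $H\to B^\times$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $n=\Nrd(g)$. The map $\rho(g,q)$ multiplies each of the three terms of $N$ by $n\bar n$, so it lies in $\Gamma$. For $h\in J_0^\times$, both $U_h$ and $\rho(h,1)$ act on $J_0$ by $a\mapsto hah$. Since $B$ is orthogonal to $J_0$, we have $U_h(0,b)=-h^\sharp\times(0,b)=(0,h^\sharp b)$, where $\times$ is the bilinearization of $\sharp$.

(2) Let $\sigma$ be the unitary involution $y\mapsto u\tau(y)u^{-1}$. The nonzero elements of $\Sym(B,\sigma)=uJ_0$ have reduced norm in $k^\times$. Given $g\in B^\times$, consider the $k$-linear map
\[
\Sym(B,\sigma)\longrightarrow\Sym(B,\sigma)/k,\qquad h\longmapsto gh+\sigma(gh).
\]
For dimension reasons, its kernel contains some $h\ne0$. Then $y=gh$ commutes with $\sigma(y)$. So $q=\sigma(y)y^{-1}$ satisfies $q\sigma(q)=1$ and $\Nrd(q)=\overline{\Nrd(g)}/\Nrd(g)$. This says that $(g,q)\in H$.
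\end{proof}

\section{Colors}\label{sec:colors}

Fix a surjection $\phi\colon\widehat\Gamma\to\Phi$ onto a finite group, with $\phi(k^\times)=1$. We show that $\phi$ defines a coloring of $J^\times$, and we describe this coloring on lines (Lemma \ref{lem:line}) and on triples of points (Proposition \ref{prop:three}).

The \emph{color} of $x\in J^\times$ is $c(x)=\phi(s_x)$. Let $C\subset\Phi$ be the set of colors. By \eqref{eq:symmetries},
\begin{equation}\label{eq:color}
c(x)^2=1,\qquad c(\lambda x)=c(x),\qquad c(\gamma x)=\phi(\gamma)c(x)\phi(\gamma)^{-1}
\end{equation}
for $\lambda\in k^\times$ and $\gamma\in\widehat\Gamma$. Thus $C$ is stable under conjugation, and two vectors of different colors are linearly independent. By Theorem \ref{thm:TW}, the set $C$ generates $\Phi$. We allow $1\in C$.

\subsection{Colors on a line}

For $e,f\in C$, put
\[
P(e,f)=\{p\in C\mid efp\in C\}.
\]
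If $p\in P(e,f)$, then $(efp)^2=1$, so both $p$ and $efp$ invert $ef$ by conjugation. Also $P(e,f)=P(f,e)$, since $fep$ is conjugate to the inverse of $efp$.

For $x,y\in J^\times$, we write
\[
x\succ y\qquad\text{if}\qquad c(x)\neq c(y)\ \text{ and }\ c(x-y)=c(x).
\]

\begin{lemma}\label{lem:line}
Let $x,y\in J^\times$.
\begin{enumerate}
\item Every nonzero $z\in kx+ky$ has its color in $P(c(x),c(y))$.
\item Suppose that $x\succ y$. Then $\gamma x\succ\gamma y$ for $\gamma\in\Gamma$, and $\gamma y\succ\gamma x$ for $\gamma\in\widehat\Gamma\setminus\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to an isotope, we may assume that $x=1$. Let $L$ be the field generated by $y$. By (J1), the map $\chi(z)=\phi(U_z)=c(z)c(1)$ is a homomorphism $L^\times\to\Phi$. Hence, for $z\in L^\times$,
\[
c(1)c(y)c(z)=\chi(y)^{-1}\chi(z)c(1)=c(y^{-1}z)\in C.
\]
This proves (1).

For $\gamma\in\Gamma$, assertion (2) follows from linearity and \eqref{eq:color}. It remains to treat $\gamma=s_1$. The relation $1\succ y$ means that $\chi(y)\neq1$ and $\chi(1-y)=1$. Then $\chi(y^{-1}-1)=\chi(y^{-1})\neq1$, which means that $y^{-1}\succ1$.
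\end{proof}

\subsection{Three colors}

\begin{proposition}\label{prop:three}
Any three colors $e,f,p$ lie in a solvable subgroup $S\subset\Phi$. We can choose $S$ so that at least one of the following holds.
\begin{enumerate}
\item The group $\langle fe,pe\rangle$ is nilpotent.
\item There are conjugates $d_1,d_2$ of $d=fe$ under the normalizer $N_\Phi(S)$ such that $d_2d_1d=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
After passing to an isotope, we may write $e=c(1)$, $f=c(x)$ and $p=c(y)$. Let $J_0$ be the subalgebra generated by $x$ and $y$. Put
\[
S=\langle c(h)\mid h\in J_0^\times\rangle,\qquad S^+=\langle \phi(U_h)\mid h\in J_0^\times\rangle.
\]
Then $S^+$ has index at most $2$ in $S$. The conjugation map $S^+\to\Aut(S)$ has central kernel. It sends $\phi(U_h)$ to the automorphism $c(h')\mapsto c(U_hh')$.

If $J_0$ is a field, then $U_hh'=h^2h'$, so these automorphisms commute. Hence $S^+$ is nilpotent, and (1) holds.

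Otherwise $J_0=\Sym(B,\tau)$ by (J2). For $g\in B^\times$, choose $(g,q)\in H$ by Lemma \ref{lem:extension}. Conjugation by $\phi(\rho(g,q))$ sends $c(h')$ to $c(gh'\tau(g))$ for all $h'\in J_0^\times$. So it induces an automorphism of $S$ which does not depend on $q$. We obtain a homomorphism $B^\times\to\Aut(S)$. Its image is solvable by Theorem \ref{thm:RSS}, applied to each simple factor of $B$. This image contains the image of $S^+$. Therefore $S$ is solvable.

It remains to prove (2) in this case. We have $x\notin k$, as $J_0$ is not a field. By Wedderburn's factorization theorem \cite[(16.9)]{Lam01}, there are $B^\times$-conjugates $x_1,x_2$ of $x$ with $x_2x_1x=\Nrd(x)$. By Lemma \ref{lem:extension} (2), the elements $(x_i,1)$ are conjugate to $(x,1)$ in $H$. Put $d_i=\phi(\rho(x_i,1))$. These are conjugates of $d=\phi(\rho(x,1))$ under $\phi(\rho(H))\subset N_\Phi(S)$. Finally, $\rho(\Nrd(x),1)$ is a scalar, so $d_2d_1d=1$.
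\end{proof}

\section{Minimal nonsolvable quotients}\label{sec:finite}

We retain the notation of Section \ref{sec:colors}. In this section only, we also assume that \emph{$\Phi$ is not solvable and all its proper quotients are solvable}. Our aim is Proposition \ref{prop:triangle}, which finds the following configuration in $C$.

\begin{definition}\label{def:triangle}
A \emph{rigid triangle} consists of three distinct commuting colors $e_1,e_2,e_3$ and subsets $P_{ij}=P_{ji}\subset C$ containing $e_i$ and $e_j$. They must satisfy the following conditions whenever $\{i,j,l\}=\{1,2,3\}$.
\begin{enumerate}
\item[(T1)] $P_{ij}\cap P_{il}=\{e_i\}$.
\item[(T2)] $P(e_i,p)\subset P_{ij}$ for all $p\in P_{ij}\setminus\{e_i\}$.
\item[(T3)] $P(e_l,p)\subset\{e_l,p\}$ for all $p\in P_{ij}\setminus\{e_i,e_j\}$.
\item[(T4)] Some element of $\phi(\Gamma)$ permutes $e_1,e_2,e_3$ cyclically by conjugation.
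\end{enumerate}
\end{definition}

\subsection{Reduction to almost simple groups}

\begin{lemma}\label{lem:almostsimple}
The group $\Phi$ is almost simple, and its socle $T$ lies in $\phi(\Gamma)$.
\end{lemma}

\begin{proof}
By our assumption, $\Phi$ has a unique minimal normal subgroup. It is a product $T_1\times\dots\times T_m$ of nonabelian simple groups, and its centralizer is trivial. The group $\Phi$ permutes the factors transitively.

Suppose that $m>1$. Since $C$ generates $\Phi$, some $e\in C$ satisfies $eT_1e=T_i$ with $i\neq1$. By Thompson's theorem (see \cite{Fla95}), there are $t,t'\in T_1$ which generate a nonsolvable group. The elements $(tet^{-1})e$ and $(t'et'^{-1})e$ lie in $T_1\times T_i$ and project to $t$ and $t'$. So the colors $e$, $tet^{-1}$, $t'et'^{-1}$ generate a nonsolvable group. This contradicts Proposition \ref{prop:three}.

Thus $m=1$. The last assertion holds because $\phi(\Gamma)$ has index at most $2$.
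\end{proof}

\begin{theorem}[Guest {\cite{Gue10}}]\label{thm:guest}
Let $e$ be an involution in an almost simple group with socle $T$. Suppose that any three conjugates of $e$ generate a solvable group. Then, up to an automorphism of $T$, one of the following holds.
\begin{enumerate}
\item[(a)] $T=A_n$ with $n\geq5$, and $e$ is a transposition.
\item[(b)] $T$ is $\mathrm{PSU}_n(2)$ with $n\ge5$, $\mathrm{Sp}_n(2)$ with $n\geq6$, or $\Omega_n^\pm(2)$ with $n\ge8$, and $e$ is induced by a transvection.
\item[(c)] $T=\mathrm{P}\Omega(V)$ for a nondegenerate quadratic space $V$ over $\mathbb F_3$ of dimension $n\geq5$, and $e$ is induced by a reflection.
\item[(d)] $T$ is $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ or $\mathrm{Fi}_{24}'$, and $e$ is one of Fischer's $3$-transpositions.
\end{enumerate}
\end{theorem}

We have used the exceptional isomorphisms to list each socle once. In particular, $\mathrm{PSL}_4(2)\cong A_8$ belongs to (a), and $\mathrm{PSU}_4(2)\cong\Omega_5(3)$ belongs to (c). The outer involutions of these two groups which are not listed act on a subgroup $A_5$ as double transpositions, so they fail the hypothesis.

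In all four cases, the $T$-class of $e$ is a class of $3$-transpositions; see \cite{Asc97}. By Proposition \ref{prop:three}, Theorem \ref{thm:guest} applies to every color other than $1$. We fix a $T$-class $\mathcal D\subset C\setminus\{1\}$, and we identify $T$ with the group in the list so that $\mathcal D$ consists of elements of the stated kind.

\subsection{Case 1: the socle is $A_5$ or $A_6$}

\begin{lemma}\label{lem:small}
The socle $T$ is neither $A_5$ nor $A_6$.
\end{lemma}

\begin{proof}
Otherwise $\Phi$ is $S_5$ or $S_6$, and $C$ contains all transpositions. Apply Proposition \ref{prop:three} to $e=(1\,2)$, $f=(4\,5)$ and $p=(2\,3)$. The group $\langle fe,pe\rangle\cong S_3$ is not nilpotent, so alternative (2) holds.

The transpositions in $S$ generate the product of the symmetric groups on their orbits. Since $S$ is solvable, each orbit has at most four points. So there are exactly two orbits with more than one point, say $O\supset\{1,2,3\}$ and $O'\supset\{4,5\}$. The group $N_\Phi(S)$ preserves the pair $\{O,O'\}$. Hence each of $d,d_1,d_2$ is the product of a transposition of $O$ and a transposition of $O'$. Then $d_2d_1d$ is odd on $O$, contrary to $d_2d_1d=1$.
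\end{proof}

\subsection{Case 2: the other socles}

In cases (b) and (c), let $V$ be the natural module of $T$. In case (c), we write $r_u$ for the reflection in an anisotropic vector $u\in V$, and also for its image in $\Aut(T)$.

\begin{lemma}\label{lem:pencils}
\leavevmode
\begin{enumerate}
\item In cases (a), (b) and (d), we have $P(e,f)=\{e,f\}$ for distinct commuting $e,f\in\mathcal D$.
\item In case (c), let $e=r_u$ and $f=r_v$ be colors such that $\Pi=\langle u,v\rangle$ is a nondegenerate plane. Then $P(e,f)\subset\{r_w\mid w\in\Pi\text{ anisotropic}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in P(e,f)$ and $p'=efp\in C$, so that $ef=p'p$. Both $p$ and $p'$ invert $ef$.

We claim that $p,p'\in\mathcal D\cup\{1\}$ in (1), and that each of $p,p'$ is $1$ or a reflection of $V$ in (2). By Lemma \ref{lem:small}, $T\neq A_6$. So the set of involutions named in Theorem \ref{thm:guest} is stable under $\Aut(T)$, unless $T$ is $\Omega_8^+(2)$ or $\mathrm P\Omega_8^+(3)$; see \cite[Chapter 2]{KL90} for the classical groups. This proves the claim apart from these two groups.

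For these two groups, $\Aut(T)$ permutes the projective representation $V$ and the two half-spin representations. The involution $z$ of the cyclic group $\langle ef\rangle$ has an eigenspace of dimension $6$ on $V$. Its eigenspaces on the half-spin representations have dimension $4$. Since $p$ and $p'$ centralize $z$, they preserve $V$. On the other hand, a transvection or reflection of one of the three representations exchanges the other two. The claim follows.

(1) The involution $ef$ commutes with $e$ and $p$. If $ep$ had order $3$, then $fp=(fe)(ep)$ would have order $6$, which is impossible for $3$-transpositions. So $e,f,p,p'$ commute pairwise, and their product is $1$. If $p\notin\{e,f\}$, we obtain three or four distinct commuting elements of $\mathcal D$ with product $1$. We check that these do not exist.

This is clear in case (a). In case (b), such a relation also holds among the linear transvections, because the relevant scalars have odd order. The image of $ef-1$ is the plane spanned by the centers of $e$ and $f$. Since $ef=p'p$, all the centers lie in this plane, on which the sesquilinear form vanishes. In the symplectic group, and hence in its orthogonal subgroups, there are at most three transvections with center in this plane, and they are independent over $\mathbb F_2$. In the unitary group there are five. They correspond to the hermitian $2\times2$ matrices of rank one over $\mathbb F_4$, any four of which are independent over $\mathbb F_2$.

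In case (d), a maximal commuting subset of $\mathcal D$ has $22$, $23$ or $24$ elements. The relations among them are the words of the extended binary Golay code with two, one or no coordinates deleted \cite{Asc97, ATLAS}. So every nontrivial relation has length at least $6$.

(2) Lift $p$ and $p'$ to reflections or the identity in $\mathrm O(V)$. Then $r_ur_v=\pm p'p$. The fixed spaces of $r_ur_v$ and of $p'p$ have codimension at most $2$. They meet nontrivially since $\dim V\geq5$, so the sign is $+$. The image of $r_ur_v-1$ is $\Pi$. Hence $p$ and $p'$ are reflections in vectors which span $\Pi$.
\end{proof}

\begin{proposition}\label{prop:triangle}
The set $C$ contains a rigid triangle.
\end{proposition}

\begin{proof}
We first find three distinct commuting elements $e_i\in\mathcal D$ which are permuted cyclically by an element of $T$. This gives (T4), by Lemma \ref{lem:almostsimple}.
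\begin{itemize}
\item In case (a), we have $n\geq7$. Take $(1\,2)$, $(3\,4)$, $(5\,6)$.
\item For the unitary and symplectic groups, take the transvections with centers $u,v,u+v$, where $u,v$ span a totally isotropic plane. They are permuted by a subgroup $\mathrm{SL}_2(2)$ of the stabilizer of the plane.
\item For $\Omega_n^\pm(2)$, use the subgroup $\mathrm O_6^+(2)\cong S_8$ of $\mathrm O^\pm_n(2)$. Its transpositions are transvections.
\item In case (c), take $e_i=r_{u_i}$, where $u_1,u_2,u_3$ are pairwise orthogonal vectors of the norm which defines $\mathcal D$. They exist since $\dim V\ge5$.
\item In case (d), take three elements of a maximal commuting subset of $\mathcal D$. The normalizer of this subset induces on it a Mathieu group, which is $3$-transitive \cite{Asc97, ATLAS}.
\end{itemize}

In cases (a), (b) and (d), put $P_{ij}=\{e_i,e_j\}$. Then (T1) is clear, (T2) is Lemma \ref{lem:pencils} (1), and (T3) is empty.

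In case (c), let $P_{ij}$ be the set of colors of the form $r_w$ with $w\in\langle u_i,u_j\rangle$. Again (T1) is clear, and (T2) follows from Lemma \ref{lem:pencils} (2). In (T3), we have $p=r_w$ with $w=u_i\pm u_j$. The plane $\langle u_l,w\rangle$ is nondegenerate, and the vectors $u_l\pm w$ are isotropic in characteristic $3$. So $u_l$ and $w$ span its only anisotropic lines, and Lemma \ref{lem:pencils} (2) gives (T3).
\end{proof}

\section{Order and growth}\label{sec:order}

We return to an arbitrary $\phi$ as in Section \ref{sec:colors}. The main theorem will follow from Proposition \ref{prop:triangle} and the next statement.

\begin{proposition}\label{prop:notriangle}
The set $C$ contains no rigid triangle.
\end{proposition}

The proof occupies \S\S\ref{preorder}--\ref{growth}. We argue by contradiction and fix a rigid triangle. Let $X\subset J^\times$ be the set of vectors of color $e_1$, $e_2$ or $e_3$. Lemma \ref{lem:line} (1), (T1) and (T2) give the following rule, for $\{i,j,l\}=\{1,2,3\}$.
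\begin{enumerate}
\item[(R)] A sum or difference of two vectors of colors $e_i,e_j$ has its color in $P_{ij}$. If the same vector is also a sum or difference of two vectors of colors $e_i,e_l$, then its color is $e_i$.
\end{enumerate}

\subsection{A total preorder}\label{preorder}

For $x,y\in X$ of different colors, write $x\to y$ if $y\succ x$ does not hold. At least one of $x\to y$ and $y\to x$ holds. If both hold, we say that $x$ and $y$ are \emph{tied}. A \emph{walk} is a sequence $x_0\to x_1\to\dots\to x_n$ with $n\geq1$.

\begin{lemma}\label{lem:triple}
Let $x,y,z\in X$ have three different colors.
\begin{enumerate}
\item If $x\to y\to z$, then $x\to z$.
\item The vector $y$ is not tied with both $x$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the colors are $e_1,e_2,e_3$, in this order.

(1) Suppose that $z\succ x$, so that $c(z-x)=e_3$. Since $y\to z$, we have $c(z-y)\in P_{23}\setminus\{e_3\}$. By (T2), the color of $x-y=(z-y)-(z-x)$ lies in $P_{23}$. It also lies in $P_{12}$, so it is $e_2$. Thus $y\succ x$, contrary to $x\to y$.

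(2) Otherwise $p=c(x-y)$ lies in $P_{12}\setminus\{e_1,e_2\}$, and $p'=c(z-y)$ lies in $P_{23}\setminus\{e_2,e_3\}$. By (T3), the color of $(x-y)+z=x+(z-y)$ lies in both $\{p,e_3\}$ and $\{e_1,p'\}$. These sets are disjoint by (T1).
\end{proof}

\begin{lemma}\label{lem:nocycle}
No closed walk contains all three colors.
\end{lemma}

\begin{proof}
Take such a walk $x_1\to\dots\to x_n\to x_1$ with $n$ minimal. If $n=3$, then all pairs are tied by Lemma \ref{lem:triple} (1), contrary to Lemma \ref{lem:triple} (2). So $n\geq4$.

Some three consecutive terms have different colors, since otherwise two colors would alternate. Say these are $x_1,x_2,x_3$. By Lemma \ref{lem:triple} (1), deleting $x_2$ leaves a closed walk. By minimality, the color of $x_2$ occurs only once. Hence $x_2,x_3,x_4$ have different colors, and in the same way the color of $x_3$ occurs only once. Then $x_n$ and $x_1$ have the same color, contrary to $x_n\to x_1$.
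\end{proof}

Call $x,x'\in X$ \emph{twins} if they have the same color and, for all $y\in X$,
\[
x\to y\iff x'\to y,\qquad y\to x\iff y\to x'.
\]
Write $x\geq y$ if $x$ and $y$ are twins or there is a walk from $x$ to $y$. Write $x>y$ if $x\geq y$ holds and $y\geq x$ does not.

\begin{lemma}\label{lem:order}
The relation $\geq$ is a total preorder on $X$ with the following properties.
\begin{enumerate}
\item If $x>y$ and $c(x)\ne c(y)$, then $x\succ y$.
\item No equivalence class contains all three colors.
\item Let $\gamma\in\widehat\Gamma$ be such that $\phi(\gamma)$ normalizes $\{e_1,e_2,e_3\}$. Then $\gamma$ permutes $X$. It preserves $\geq$ if $\gamma\in\Gamma$, and reverses it otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflexivity is clear. Transitivity holds because an endpoint of a walk can be replaced by a twin.

Suppose that there is no walk between $x$ and $x'$ in either direction. Then they have the same color. If $x\to y$, then $y\to x'$ fails, so $x'\to y$. The other implications in the definition of twins follow in the same way. So the preorder is total.

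In (1), the relation $y\to x$ fails, which means that $x\succ y$. Assertion (2) follows from Lemma \ref{lem:nocycle}, and (3) from Lemma \ref{lem:line} (2).
\end{proof}

\subsection{Additive independence}

For $z\in X$ and $e_i\neq c(z)$, let $M(z,e_i)$ be the additive subgroup of $J$ generated by the vectors $y$ of color $e_i$ with $z\succ y$.

\begin{lemma}\label{lem:subgroups}
Let $w,z\in X$ have colors $e_i,e_j$, and let $e_l$ be the third color. If $w\succ z$, then
\[
w\notin M(z,e_l)\qquad\text{and}\qquad M(z,e_l)\subset M(w,e_j).
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of vectors $v$ of color $e_i$ with $v\succ z$. Take $v\in W$, and take $y$ of color $e_l$ with $z\succ y$. Then $c(v-z)=e_i$ and $c(z-y)=e_j$. Apply (R) to the following four identities, in this order:
\begin{align*}
(v-z)+(z-y)&=v-y,\\
(v-y)-z&=(v-z)-y,\\
v-(z-y)&=(v-z)+y,\\
(v+y-z)+z&=v+y.
\end{align*}
In each line, the left side combines the colors $e_i,e_j$ and the right side combines $e_i,e_l$. So all four vectors have color $e_i$. This says that $v-y$ and $v+y$ lie in $W$. Hence $W$ is stable under translation by $M(z,e_l)$. As $w\in W$ and $0\notin W$, we get $w\notin M(z,e_l)$.

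The third line with $v=w$ gives $w\succ z-y$. So $y=z-(z-y)$ lies in $M(w,e_j)$.
\end{proof}

For $w,y\in X$, write $w\gg y$ if there are elements
\[
w>z_1>z_2>z_3>z_4>z_5>y
\]
of $X$ such that any three consecutive $z_m$ have different colors. This relation is transitive, and it persists if we increase $w$ or decrease $y$. A finite subset of $X$ is \emph{separated} if any two distinct elements of it are comparable for $\gg$.

\begin{lemma}\label{lem:sums}
Distinct subsets of a separated set have distinct sums.
\end{lemma}

\begin{proof}
It suffices to show that, if $w\gg y$, then $w$ is not in the additive group generated by $\{y'\in X\mid y'\leq y\}$.

Say $c(w)=e_1$. Choose $m\in\{3,4,5\}$ with $c(z_m)=e_1$. We may assume that $c(z_{m-2})=e_2$ and $c(z_{m-1})=e_3$. By Lemma \ref{lem:order} (1), we have $w\succ z_{m-2}\succ z_{m-1}\succ z_m$. Lemma \ref{lem:subgroups} then gives
\[
M(z_m,e_2)\subset M(z_{m-1},e_1)\subset M(z_{m-2},e_3),\qquad w\notin M(z_{m-2},e_3).
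\]
Again by Lemma \ref{lem:order} (1), each $y'\leq y$ lies in one of these three groups, according to its color.
\end{proof}

\subsection{Growth}\label{growth}

Fix $x\in X$ and put $s=s_x$. By (T4), we can choose $\gamma\in\Gamma$ which permutes the three colors cyclically. Let
\[
\Delta=\langle\gamma,s\gamma s\rangle\subset\Gamma.
\]
This group is normalized by $s$, and it preserves $\geq$ and $\gg$. Its action on the colors defines a homomorphism $\psi\colon\Delta\to\mathbb Z/3$. The symmetry $s$ fixes $x$ and reverses $\geq$. It preserves each of the three colors, because they commute with $c(x)$. In particular, $\psi(sas)=\psi(a)$ for $a\in\Delta$.

Let $\Delta_n\subset\Delta$ be the set of words of length at most $n$ in $\gamma^{\pm1}$ and $(s\gamma s)^{\pm1}$. Let $\nu(n)$ be the largest size of a separated subset of $\Delta_nx$.

\begin{lemma}\label{lem:upper}
There is an integer $d$ such that $\nu(n)=O(n^{d+1})$.
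\end{lemma}

\begin{proof}
Fix a basis of $J$. Let $\xi_1,\dots,\xi_d\in k$ be the coordinates of $x$ together with the matrix entries of the four generators. Each coordinate of a vector in $\Delta_nx$ is a sum of at most $27^n$ monomials of degree at most $n+1$ in the $\xi_i$. Moreover, $|\Delta_n|\leq5^n$.

So each coordinate of a subset sum of $\Delta_nx$ is a polynomial in the $\xi_i$ of degree at most $n+1$, with integer coefficients between $0$ and $135^n$. By Lemma \ref{lem:sums},
\[
2^{\nu(n)}\leq(135^n+1)^{27(n+2)^d}.\qedhere
\]
\end{proof}

Call $a\in\Delta$ \emph{descending} if $\psi(a)\neq0$ and $ax<x$. If $\psi(a)\neq0$, then $ax$ is not equivalent to $x$. Indeed, otherwise $x,ax,a^2x$ would contradict Lemma \ref{lem:order} (2). So one of $a$ and $a^{-1}$ is descending.

If $a$ is descending, then the sequence $(a^nx)_{n\in\mathbb Z}$ is strictly decreasing and runs through the colors cyclically. Therefore
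\begin{equation}\label{eq:six}
a^nx\gg a^{n+6}x\qquad\text{for all }n\in\mathbb Z.
\end{equation}
We write $[y,y']=\{z\in X\mid y\le z\le y'\}$, and we put $I(a)=[ax,a^{-7}x]$. This interval contains $x$.

\begin{lemma}\label{lem:smaller}
For every descending $a$, there is a descending $b$ such that $b^nx\in I(a)$ for all $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
The element $(as)^2=a\cdot sas$ lies in $\Delta$, and $\psi((as)^2)=2\psi(a)\neq0$. Let $b$ be whichever of $(as)^{\pm2}$ is descending. The map $as$ commutes with $b$, reverses the order, and sends $x$ to $ax$. Applying it to $bx<x$ gives $b(ax)>ax$. Hence
\begin{equation}\label{eq:lower}
b^nx>b^n(ax)\geq ax\qquad\text{for }n\geq0.
\end{equation}
For $n<0$, we have $b^nx>x>ax$. This proves the lower bound.

Suppose that the upper bound fails. Then $b^{-m}x>a^{-7}x$ for some $m>0$. Put $p_0=b^m$ and $p_1=a^{-7}b^m$. Using \eqref{eq:lower}, we get
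\[
p_0I(a)\subset[ax,x]\subset I(a),\qquad p_1I(a)\subset[a^{-6}x,a^{-7}x]\subset I(a).
\]
By \eqref{eq:six}, we have $y_1\gg y_0$ for all $y_1\in p_1I(a)$ and $y_0\in p_0I(a)$.

Now consider the vectors $p_{\epsilon_1}\cdots p_{\epsilon_n}x$ for $\epsilon\in\{0,1\}^n$. Any two of them are comparable for $\gg$, as we see by cancelling their common initial factors. So they form a separated set of size $2^n$. Their word length is $O(n)$, which contradicts Lemma \ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:notriangle}]
Take $d$ as in Lemma \ref{lem:upper}, and put $r=d+2$. Starting from $\gamma$ or $\gamma^{-1}$, Lemma \ref{lem:smaller} gives descending elements $a_1,\dots,a_r$ with $a_{i+1}^nx\in I(a_i)$ for all $n\in\mathbb Z$. It follows that
\begin{equation}\label{eq:nested}
a_{i+1}^nI(a_{i+1})\subset I(a_i)\qquad\text{for all }n\in\mathbb Z.
\end{equation}
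For $\mathbf m=(m_1,\dots,m_r)\in\{1,\dots,n\}^r$, put
\[
y_{\mathbf m}=a_1^{14m_1}a_2^{14m_2}\cdots a_r^{14m_r}x.
\]
Suppose that $\mathbf m$ and $\mathbf m'$ first differ at the index $i$, with $m_i<m'_i$. Cancel the first $i-1$ factors of $y_{\mathbf m}$ and $y_{\mathbf m'}$. By \eqref{eq:nested}, we are left with vectors $y\in a_i^{14m_i}I(a_i)$ and $y'\in a_i^{14m_i'}I(a_i)$. By \eqref{eq:six},
\[
y\ \geq\ a_i^{14m_i+1}x\ \gg\ a_i^{14m_i+7}x\ \geq\ a_i^{14m_i'-7}x\ \geq\ y'.
\]
So $y_{\mathbf m}\gg y_{\mathbf m'}$. The vectors $y_{\mathbf m}$ therefore form a separated set of size $n^{d+2}$. Their word length is $O(n)$, since the $a_i$ do not depend on $n$. This contradicts Lemma \ref{lem:upper}.
\end{proof}

\subsection{Conclusion}\label{conclusion}

From now on, $J$ is any Albert algebra over $k$. Let $\Isom(J)$ be the kernel of the multiplier $\Str(J)\to k^\times$. It is the group of $k$-points of a simply connected group of type ${}^1E_6$.

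\begin{theorem}\label{thm:main}
Every finite quotient of $\Str(J)$ is solvable.
\end{theorem}

\begin{proof}
Suppose first that $J$ is not a division algebra. Then the simply connected group is split or of Tits index ${}^1E_{6,2}^{28}$. For these indices, $\Isom(J)$ is generated by the points of the unipotent radicals of parabolic $k$-subgroups; see \cite{Gil09}. By \cite{Tit64}, it is perfect and simple modulo its finite center. Being infinite, it has no nontrivial finite quotient. So every finite quotient of $\Str(J)$ is abelian.

Now let $J$ be a division algebra, and suppose that $\Gamma/\Lambda$ is finite and not solvable. Then $\Lambda\cap s_1\Lambda s_1$ is normal in $\widehat\Gamma$, and the quotient is finite and not solvable. Choose a nonsolvable finite quotient $\phi\colon\widehat\Gamma\to\Phi$ of minimal order. All proper quotients of $\Phi$ are solvable, so $\Phi$ has no nontrivial abelian normal subgroup. Hence $\phi(k^\times)=1$. Now Propositions \ref{prop:triangle} and \ref{prop:notriangle} both apply, and they contradict each other.
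\end{proof}

\section{Groups of type $E_6$}

We finish by translating Theorem \ref{thm:main} into the language of algebraic groups. We also show that its conclusion cannot be improved to a bound on the derived length.

\begin{corollary}\label{cor:groups}
Let $G$ be an adjoint $k$-group of type ${}^1E_6$ with trivial Tits algebras, and let $\widetilde G$ be its simply connected cover.
\begin{enumerate}
\item Every finite quotient of $G(k)$ is solvable.
\item Let $\Lambda\subset\widetilde G(k)$ be a normal subgroup of finite index with finitely many conjugates under $G(k)$. Then $\widetilde G(k)/\Lambda$ is solvable. The condition on conjugates always holds if $k^\times/k^{\times3}$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $\widetilde G$ is the group of norm isometries of some Albert algebra $J$; see \cite{GP07}. Then $\widetilde G(k)=\Isom(J)$, and $G(k)=\Str(J)/k^\times$ by Hilbert's Theorem 90. So (1) follows from Theorem \ref{thm:main}.

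For (2), replace $\Lambda$ by the intersection of its conjugates. Then $G(k)$ acts on the finite group $\widetilde G(k)/\Lambda$. By (1), it acts through a solvable group. This group contains all inner automorphisms, so $\widetilde G(k)/\Lambda$ is solvable. Finally, the multiplier embeds the cokernel of $\widetilde G(k)\to G(k)$ in $k^\times/k^{\times3}$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:example}
There is an Albert division algebra $J$ over $k=\mathbb Q_p((t))$ such that $\Str(J)$ has finite quotients of arbitrarily large derived length.
\end{proposition}

\begin{proof}
Let $D$ be a central division algebra of degree $3$ over $\mathbb Q_p$. Let $J=D((t))^{3}$ be the first Tits construction with norm
\[
N(x_0,x_1,x_2)=\Nrd(x_0)+t\Nrd(x_1)+t^{-1}\Nrd(x_2)-\Trd(x_0x_1x_2).
\]
Let $v$ be the $t$-adic valuation. The first three terms have valuations $3v(x_0)$, $3v(x_1)+1$ and $3v(x_2)-1$, which are distinct when finite. The valuation of the last term is at least their mean. So $v(N(x))$ is the minimum of the three. Hence $J$ is a division algebra, the sets $L_n=\{x\mid v(N(x))\geq n\}$ are lattices, and $L_0/L_1\cong D$.

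Let $\Gamma'\subset\Str(J)$ be the subgroup of similarities whose multiplier has valuation in $3\mathbb Z$. It has finite index. After rescaling by a power of $t$, an element of $\Gamma'$ acts on $L_0/L_1$ by a similarity of $\Nrd$. We obtain a homomorphism from $\Gamma'$ to the group of similarities of $\Nrd$ modulo $\mathbb Q_p^\times$. The latter group is profinite, because $\Nrd$ is anisotropic.

Simultaneous conjugation of $x_0,x_1,x_2$ shows that the image contains $D^\times/\mathbb Q_p^\times$, which is not solvable. So the finite quotients of $\Gamma'$ have unbounded derived length. Intersecting the conjugates of their kernels gives the same conclusion for $\Str(J)$.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[ACP21]{ACP21} S. Alsaody, V. Chernousov and A. Pianzola, \emph{On the Tits--Weiss conjecture and the Kneser--Tits conjecture for $E^{78}_{7,1}$ and $E^{78}_{8,2}$}, with an appendix by R. M. Weiss, Forum Math. Sigma \textbf{9} (2021).

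\bibitem[Asc97]{Asc97} M. Aschbacher, \emph{3-Transposition Groups}, Cambridge Tracts in Math. 124, Cambridge Univ. Press, 1997.

\bibitem[ATLAS]{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem[CV80]{CV80} D. S. Carter and A. Vogt, \emph{Collinearity-preserving functions between Desarguesian planes}, Mem. Amer. Math. Soc. \textbf{27} (1980), no. 235.

\bibitem[Fla95]{Fla95} P. Flavell, \emph{Finite groups in which every two elements generate a soluble subgroup}, Invent. Math. \textbf{121} (1995), 279--285.

\bibitem[Gil09]{Gil09} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, S\'eminaire Bourbaki, exp. 983, Ast\'erisque \textbf{326} (2009), 39--81.

\bibitem[GP07]{GP07} S. Garibaldi and H. P. Petersson, \emph{Groups of outer type $E_6$ with trivial Tits algebras}, Transform. Groups \textbf{12} (2007), 443--474.

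\bibitem[GP16]{GP16} S. Garibaldi and H. P. Petersson, \emph{Outer automorphisms of algebraic groups and a Skolem--Noether theorem for Albert algebras}, Doc. Math. \textbf{21} (2016), 917--954.

\bibitem[GPR24]{GPR24} S. Garibaldi, H. P. Petersson and M. L. Racine, \emph{Albert Algebras over Commutative Rings}, Cambridge Univ. Press, 2024.

\bibitem[Gue10]{Gue10} S. Guest, \emph{Further solvable analogues of the Baer--Suzuki theorem and generation of nonsolvable groups}, preprint, arXiv:1012.2480.

\bibitem[HS82]{HS82} A. W. Hales and E. G. Straus, \emph{Projective colorings}, Pacific J. Math. \textbf{99} (1982), 31--43.

\bibitem[KL90]{KL90} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge Univ. Press, 1990.

\bibitem[KMRT98]{KMRT98} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of Involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

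\bibitem[Lam01]{Lam01} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Grad. Texts in Math. 131, Springer, 2001.

\bibitem[LMR95]{LMR95} P. Longobardi, M. Maj and A. H. Rhemtulla, \emph{Groups with no free subsemigroups}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1419--1427.

\bibitem[McC70]{McC70} K. McCrimmon, \emph{The Freudenthal--Springer--Tits constructions revisited}, Trans. Amer. Math. Soc. \textbf{148} (1970), 293--314.

\bibitem[Mer96]{Mer96} A. S. Merkurjev, \emph{The norm principle for algebraic groups}, St. Petersburg Math. J. \textbf{7} (1996), 243--264.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{The Margulis--Platonov conjecture over number fields}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{The Margulis--Platonov conjecture over global function fields}, preprint, October 2026, \url{https://github.com/openai/math}.

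\bibitem[Pla75]{Pla75} J. F. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. (2) \textbf{102} (1975), 327--361.

\bibitem[RS01]{RS01} A. S. Rapinchuk and Y. Segev, \emph{Valuation-like maps and the congruence subgroup property}, Invent. Math. \textbf{144} (2001), 571--607.

\bibitem[RSS02]{RSS02} A. S. Rapinchuk, Y. Segev and G. M. Seitz, \emph{Finite quotients of the multiplicative group of a finite dimensional division algebra are solvable}, J. Amer. Math. Soc. \textbf{15} (2002), 929--978.

\bibitem[Seg99]{Seg99} Y. Segev, \emph{On finite homomorphic images of the multiplicative group of a division algebra}, Ann. of Math. (2) \textbf{149} (1999), 219--251.

\bibitem[SS02]{SS02} Y. Segev and G. M. Seitz, \emph{Anisotropic groups of type $A_n$ and the commuting graph of finite simple groups}, Pacific J. Math. \textbf{202} (2002), 125--225.

\bibitem[Tha22]{Tha22} M. Thakur, \emph{Albert algebras and the Tits--Weiss conjecture}, Trans. Amer. Math. Soc. \textbf{375} (2022).

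\bibitem[Tit64]{Tit64} J. Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. (2) \textbf{80} (1964), 313--329.

\end{thebibliography}

\end{document}
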